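\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\gS}{\mathfrak S}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Beauville's splitting in families]{Beauville's splitting in families:\\ generalized Kummer varieties and the Hodge class}
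\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA\to B$ be a family of abelian surfaces with Hodge class $\lambda$. Fu, Tian and Vial proved that the associated family of generalized Kummer varieties has a decomposition $R\pi_*\Q\simeq\bigoplus R^i\pi_*\Q[-i]$ respecting the cup-product over some dense open subset of $B$. We determine these open subsets: they are exactly those on which $\lambda$ vanishes. The same criterion holds for relative Chow motives, and for Hilbert schemes of points. It is also a necessary condition for families of hyperk\"ahler manifolds of any deformation type which contract a projective bundle. As applications, the splitting holds Zariski locally around every point of $B$, and globally for Jacobians of genus two curves, while over a projective base it holds only for isotrivial families.
\end{abstract}

\maketitle

\section{Introduction}

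\subsection{Motivation: splitting over a base}
For a smooth projective morphism $\pi:\cX\to B$, Deligne \cite{De} constructs isomorphisms
\begin{equation}\label{eq:dec}
R\pi_*\Q\simeq\bigoplus_iR^i\pi_*\Q[-i].
\end{equation}
Voisin \cite{Vo} asked when one of them respects the cup-product. For abelian schemes one does, over the whole base, by Deninger--Murre \cite{DM}.

Beauville \cite{Be} expects the Chow ring of a hyperk\"ahler variety to split like that of an abelian variety. The motivic form of his conjecture predicts a multiplicative isomorphism \eqref{eq:dec} over a dense open subset of the base \cite[Theorem 8.3]{FTV}. This was proved for K3 surfaces in \cite{Vo}, for Hilbert schemes of K3 and abelian surfaces in \cite{Vi}, and for generalized Kummer varieties in \cite{FTV}. In \cite{FTV} the open subset comes from spreading out rational equivalences on the generic fibre, so one learns neither how large it is nor whether shrinking is needed. We answer both questions.

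\subsection{Results}
Let $\cA\to B$ be an abelian scheme of relative dimension $2$, with zero section $o$ and \emph{Hodge class} $\lambda=c_1(o^*\Omega^1_{\cA/B})$. Fix $N\ge2$. We consider two families:
\begin{itemize}
\item \textbf{Case (A):} the relative Hilbert scheme $\cX=\cA^{[N]}$;
\item \textbf{Case (B):} the relative generalized Kummer variety $\cX=K_{N-1}(\cA)$.
\end{itemize}

\begin{thm}\label{thm:main}
In both cases, $\cX\to B$ has a canonical self-dual relative Chow--K\"unneth decomposition $\{\Pi^i\}$ over all of $B$ such that
\begin{equation}\label{eq:defect}
\Pi^k\circ\delta_\cX\circ(\Pi^i\otimes\Pi^j)\in\lambda\cdot\CH(\cX\times_B\cX\times_B\cX)\qquad\text{for }k\ne i+j.
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] a multiplicative relative Chow--K\"unneth decomposition exists if and only if $\lambda=0$ in $\CH^1(B)$;
\item[(ii)] a multiplicative decomposition \eqref{eq:dec} exists if and only if $\lambda=0$ in $H^2(B,\Q)$.
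\end{enumerate}
\end{thm}

Thus if any decomposition is multiplicative, the canonical one is.

The obstruction is not special to Kummer varieties. For a family of hyperk\"ahler manifolds put $\lambda=c_1(\pi_*\Omega^2_{\cX/B})$; in Case (B) this is the class above. The hypothesis of the next theorem is made precise in Definition \ref{def:contract}.

\begin{thm}\label{thm:obstr}
Let $\cX\to B$ be a smooth projective family of hyperk\"ahler manifolds, of any deformation type, which contracts a $\PP^j$-bundle for some $j\ge1$.
\begin{enumerate}
\item[(i)] If it has a multiplicative decomposition \eqref{eq:dec}, then $\lambda=0$ in $H^2(B,\Q)$.
\item[(ii)] If $j=1$ and it has a multiplicative relative Chow--K\"unneth decomposition, then $\lambda=0$ in $\CH^1(B)$.
\end{enumerate}
\end{thm}

\subsection{Consequences}

\begin{cor}\label{cor:pos}
In Cases (A) and (B), the decomposition $\{\Pi^i\}$ is multiplicative over a Zariski neighbourhood of any given point of $B$. It is multiplicative over all of $B$ when $\cA$ is the Jacobian of a smooth family of genus $2$ curves.
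\end{cor}

\begin{cor}\label{cor:neg}
Let $B$ be projective. In Cases (A) and (B), a multiplicative decomposition \eqref{eq:dec} exists if and only if $\cA\to B$ is isotrivial. Likewise, a family as in Theorem \ref{thm:obstr} having a multiplicative decomposition is isotrivial. This applies to the Hilbert schemes of $N\ge2$ points on any projective family of K3 surfaces.
\end{cor}

Compact Shimura curves carry non-isotrivial families of abelian surfaces. So the theorem of Deninger--Murre has no analogue over the whole base for hyperk\"ahler families, in any even dimension.

\subsection{Scope and earlier work}
These results fall short of Beauville's conjecture itself. They give no new hyperk\"ahler variety over $\mathbf C$ with a multiplicative Chow--K\"unneth decomposition; in particular they do not reach the general projective deformation of a generalized Kummer variety. What they settle is the relative problem for the two families of \cite{FTV}.

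On each fibre, our projectors are those of \cite[Theorem 7.9]{FTV}. The passage from Case (A) to Case (B) through a fibre product over $\cA$ also comes from \cite{FTV}. We use neither O'Sullivan's symmetrically distinguished cycles nor Voisin's universally defined cycles. Instead we run the induction of Ellingsrud--G\"ottsche--Lehn \cite{EGL} and a commutator formula of Lehn \cite{Le} over $B$, keeping track of $\lambda$. For a single surface, this method was developed in Chow groups by Maulik--Negu\c t \cite{MN} and Negu\c t--Oberdieck--Yin \cite{NOY}. The idea of testing multiplicativity on products of divisor classes is Voisin's \cite{Vo}.

\medskip
\noindent\textbf{Convention and notation.}
We work over $\mathbf C$, with rational coefficients.
\begin{itemize}
\item The base $B$ is smooth, connected and quasi-projective. A \emph{family} is a smooth projective morphism $\pi:\cX\to B$ with connected fibres, whose dimension is denoted by $d$.
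\item Products, correspondences and dimensions are relative to $B$. Pull-backs from $B$ are omitted from the notation.
\item The small diagonal of $\cX^3$ is $\delta_\cX$, and $\deg$ is the degree on a fibre.
\item \emph{Hyperk\"ahler} means irreducible holomorphic symplectic.
\end{itemize}

\section{Multiplicative decompositions over a base}

\begin{defi}
A \emph{relative Chow--K\"unneth decomposition} of a family is a set of orthogonal idempotents $\Pi^0,\dots,\Pi^{2d}\in\CH^d(\cX\times\cX)$, with sum $\Delta_\cX$, inducing the K\"unneth projectors on each fibre. It is \emph{self-dual} if ${}^t\Pi^i=\Pi^{2d-i}$, and \emph{multiplicative} if $\Pi^k\circ\delta_\cX\circ(\Pi^i\otimes\Pi^j)=0$ for $k\neq i+j$.

A \emph{multiplicative decomposition} is an isomorphism \eqref{eq:dec} which is the identity on cohomology sheaves and respects the cup-products.
\end{defi}

\begin{lemma}[cf.\ {\cite[Theorem 8.3]{FTV}}]\label{lem:real}
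Let $\{\Pi^i\}$ be a relative Chow--K\"unneth decomposition. If the cycles $\Pi^k\circ\delta_\cX\circ(\Pi^i\otimes\Pi^j)$, $k\ne i+j$, are homologically trivial on the total space $\cX^3$, then there is a multiplicative decomposition.
\end{lemma}

\begin{proof}
Relative correspondences act on $R\pi_*\Q$ through their cohomology classes, compatibly with composition, and $\delta_\cX$ acts as the cup-product. Idempotents split in $D^b_c(B)$. The image of $\Pi^i$ has a single cohomology sheaf, so it is $R^i\pi_*\Q[-i]$. By hypothesis the product of the $i$-th and $j$-th summands lands in the $(i+j)$-th. This component is a map of sheaves, hence is the fibrewise cup-product.
\end{proof}

To treat both kinds of splitting together, write $A^*=\CH^*$ when a multiplicative relative Chow--K\"unneth decomposition is given, and $A^*=H^{2*}$ when a multiplicative decomposition is given. The ring $A^*(\cX)$ then has a second grading, by \emph{weight}. The part of weight $i$ is $\Pi^i_*\CH^*(\cX)$ in the first case, and comes from $H^*(B,R^i\pi_*\Q)$ in the second.

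\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item[(i)] Classes pulled back from $B$ have weight $0$.
\item[(ii)] The map $\pi_*$ kills all weights other than $2d$.
\item[(iii)] Every $D\in A^1(\cX)$ is a sum $D_2+D_1+D_0$, with $D_i$ of weight $i$ and $D_0\in A^1(B)$. The class $D_1$ is homologically trivial on the fibres, and is zero if they have $b_1=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In cohomology, (i) and (ii) hold because sheaves have no Ext groups of negative degree, and (iii) is clear.

For Chow groups, $\Pi^i_*1$ and ${}^t\Pi^i_*1$ lie in $\CH^0(\cX)=\Q$, so they can be computed in the cohomology of a fibre. This gives (i) by $\CH(B)$-linearity, and (ii) by the formula $\pi_*(\Pi^i_*\gamma)=\pi_*(\gamma\cdot{}^t\Pi^i_*1)$.

For $i\neq2$ the divisor $\Pi^i_*D$ is homologically trivial on the fibres, so it defines an element of $\Pic^0\otimes\Q$ of the generic fibre. The action of $\Pi^i$ on this group is determined by its action on $H^1$. It is therefore zero if $i\ne1$ or $b_1=0$. In these cases $\Pi^i_*D$ vanishes on the generic fibre, so it comes from $B$ and has weight $0$.
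\end{proof}

\section{The projectors and the steps of the proof}

The proof of Theorem \ref{thm:main} has three steps. Step (i) constructs the projectors. Step (ii) reduces \eqref{eq:defect} to a statement about cycles on abelian schemes, proved in \S\ref{sec:A} and \S\ref{sec:B}. Step (iii), in \S\ref{sec:obstr}, shows that the vanishing of $\lambda$ is necessary.

\subsection{Homogeneous cycles}\label{ss:hom}
Call a group scheme \emph{admissible} if it is the kernel of a homomorphism $\cA^u\to\cA^v$ given by a matrix $\Z^u\to\Z^v$ whose cokernel is killed by $N$. By the Smith normal form, after an integral change of coordinates on $\cA^u$ it becomes
\[
G=\cA^{u-v}\times\cA[d_1]\times\dots\times\cA[d_v],\qquad d_i\mid N.
\]
In particular its identity component is a direct factor of $\cA^u$. Products of admissible group schemes are admissible.

Fix $m=N+1$, so that $[m]$ is the identity on the finite factors. We place these factors in degree $0$. By \cite{DM}, $G$ then has a relative Chow--K\"unneth decomposition $\{\varpi_G^k\}$ with
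\[
[m]^*=\sum_km^k\varpi^k_G,\qquad {}^t\varpi_G^k=\varpi_G^{2\dim G-k}.
\]

Put $\overline{\CH}=\CH/\lambda\CH$. Pull-backs, push-forwards and correspondences over $B$ are $\CH(B)$-linear, so they act on $\overline{\CH}$. A cycle $W$ on $G$ of codimension $c$ and dimension $w$ is \emph{homogeneous} if
\[
[m]^*W=m^{2c}W\quad\text{in }\overline{\CH}(G).
\]
Since $[m]^*$ is bijective and $[m]_*[m]^*=m^{2\dim G}$, this is equivalent to $[m]_*W=m^{2w}W$. Hence abelian subschemes are homogeneous, and homogeneous cycles are preserved by pull-back and push-forward along homomorphisms.

\subsection{Step (i) -- The projectors}
Let $M=\cA^N$ in Case (A), and $M=\ker(+:\cA^N\to\cA)$ in Case (B). Let $f:\cX\to\cY=M/\gS_N$ be the Hilbert--Chow morphism. If $g\in\gS_N$ has $l$ cycles, put $\age(g)=N-l$. The fixed locus $M^g$ is admissible of dimension $d-2\age(g)$. The reduced incidence variety $U^g\subset\cX\times M^g$ over $\cY$ has dimension $d-\age(g)$. As in \cite{FTV}, set
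\[
\phi=\sum_g(-1)^{\age(g)}U^g,\qquad \psi=\frac1{N!}\sum_g{}^tU^g.
\]
These are correspondences from $\cX$ to $\coprod_gM^g$ and back. Let $\varpi^i$ be the projector of $\coprod_gM^g$ which equals $\varpi_{M^g}^{i-2\age(g)}$ on $M^g$.

\begin{prop}\label{prop:CK}
The correspondences $\Pi^i=\psi\circ\varpi^i\circ\phi$ form a self-dual relative Chow--K\"unneth decomposition of $\cX$.
\end{prop}

\begin{proof}
We first show that $\psi\circ\phi=\Delta_\cX$. Refined intersection represents the difference by a cycle $\Gamma$ of dimension $d$ on $\cX\times_\cY\cX$. The fibres of this scheme over $B$ have dimension $d$, because $f$ is semismall on each fibre. So every component of $\Gamma$ dominates $B$, and it suffices to show that the cycle $\Gamma_b$ is zero for general $b$.

By de Cataldo--Migliorini \cite{dCM}, the $d$-dimensional cycles on $\cX_b\times_{\cY_b}\cX_b$ form the algebra $\operatorname{End}(Rf_{b*}\Q)$. As the fibres of $f_b$ are irreducible \cite{Br}, the complex $Rf_{b*}\Q[d]$ is a direct sum of intersection complexes, with constant coefficients, of distinct irreducible subvarieties. Each summand has non-zero cohomology, so this algebra acts faithfully on $H^*(\cX_b)$. Finally $\Gamma_b$ acts as zero, since $\psi\circ\phi$ is the identity on a fibre \cite[Propositions 5.2 and 6.4]{FTV}. Thus $\Gamma=0$.

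Next, $U^h\circ{}^tU^g$ is represented by a cycle of dimension $\frac12(\dim M^g+\dim M^h)$ on $M^g\times_\cY M^h$, which is finite over both factors. It is therefore zero unless $\age(g)=\age(h)$. In that case it is a combination of graphs of isomorphisms, induced by permutations, between components of $M^g$ and of $M^h$. The map $[m]$ preserves each component and commutes with permutations. Hence $\phi\circ\psi$ commutes with every $\varpi^i$.

It follows that the $\Pi^i$ are orthogonal idempotents with sum $\Delta_\cX$. They induce the K\"unneth projectors because $U^g$ lowers the degree by $2\age(g)$. Self-duality follows from ${}^t\varpi^i=\varpi^{2d-i}$.
\end{proof}

\subsection{Step (ii) -- The structure constants}
For $g_1,g_2,g_3\in\gS_N$ put
\[
W=(U^{g_1}\times U^{g_2}\times U^{g_3})_*\delta_\cX\in\CH(M^{g_1}\times M^{g_2}\times M^{g_3}).
\]
Its codimension is $2d-a$, where $a=\sum\age(g_i)$.

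\begin{prop}\label{prop:hom}
In both cases, all the cycles $W$ are homogeneous.
\end{prop}

\begin{proof}[Proposition \ref{prop:hom} implies \eqref{eq:defect} and the ``if'' parts of Theorem \ref{thm:main}]
The cycle $(\varpi^i\otimes\varpi^j\otimes\varpi^k)_*W$ lies in the eigenspace of $[m]^*$ for the eigenvalue $m^{i+j+k-2a}$. By homogeneity it vanishes modulo $\lambda$ unless $i+j+k=4d$. Applying $\psi^{\otimes3}$, we get the same vanishing for $(\Pi^i\otimes\Pi^j\otimes\Pi^k)_*\delta_\cX$. By self-duality,
\[
\Pi^k\circ\delta_\cX\circ(\Pi^i\otimes\Pi^j)=(\Pi^{2d-i}\otimes\Pi^{2d-j}\otimes\Pi^k)_*\delta_\cX,
\]
which proves \eqref{eq:defect}. If $\lambda=0$ in $\CH^1(B)$, the decomposition is thus multiplicative. If $\lambda=0$ in $H^2(B,\Q)$, Lemma \ref{lem:real} applies.
\end{proof}

\section{Case (A): Hilbert schemes}\label{sec:A}

In this section we compute in $\overline{\CH}$.

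\subsection{Tautological classes}
Let $\mathbf E=o^*\Omega^1_{\cA/B}$. The Todd class of $T_{\cA/B}$ comes from $B$, so its push-forward to $B$ is zero. Grothendieck--Riemann--Roch for $\cO_\cA$ gives
\[
0=\sum_i(-1)^i\ch\Bigl(\bigwedge\nolimits^{i}R^1\Bigr)=c_2(R^1)\cdot(\text{a unit}),
\]
where $R^1$ is the first direct image of $\cO_\cA$. A polarization identifies $R^1$ with $\mathbf E^\vee$, so $c_2(\mathbf E)=0$. Hence both Chern classes of $T_{\cA/B}$ vanish in $\overline{\CH}$, and there
\begin{equation}\label{eq:diag}
\ch(\cO_\Delta)=\Delta,\qquad\Delta\cdot\Delta=0
\end{equation}
for the diagonal $\Delta$ of $\cA$.

Let $\cI_r$ be the universal ideal sheaf on $\cA^{[r]}\times\cA$. A \emph{monomial} on $\cA^{[r]}\times\cA^k$ is a product of diagonals and of pull-backs of classes $\ch_i(\cI_r)$. A class is \emph{tautological} if it is a linear combination of push-forwards of monomials along projections
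\[
\cA^{[r]}\times\cA^{k+k'}\to\cA^{[r]}\times\cA^k.
\]
Tautological classes are stable under pull-back and push-forward along such projections. They are stable under products, as one sees by using disjoint sets of auxiliary factors. For $r=0$ they are combinations of partial diagonals by \eqref{eq:diag}, so they are homogeneous.

We recall the geometry of the nested Hilbert scheme $\cA^{[r,r+1]}$; see \cite{EGL,Le,Ne}. The descriptions are functorial, so they hold over $B$. This scheme is smooth of dimension $2r+2$, with maps $p_-$, $p_+$ and $x$ to $\cA^{[r]}$, $\cA^{[r+1]}$ and $\cA$. It carries a line bundle $\cL$, and on $\cA^{[r,r+1]}\times\cA$ there is an exact sequence
\begin{equation}\label{eq:ses}
0\to p_+^*\cI_{r+1}\to p_-^*\cI_r\to\cL\otimes(x\times\mathrm{id})^*\cO_\Delta\to0.
\end{equation}
The map $(p_-,x)$ identifies $\cA^{[r,r+1]}$ with $\PP(\cI_r)$, where $\cO(1)=\cL$. The map $(p_+,x)$ identifies it with $\PP(\mathcal Ext^1(\cI_{r+1},\omega_{\cA/B}))$, where $\cO(1)=\cL^{-1}$.

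The universal ideals have locally free resolutions of length one. These exhibit both projectivizations as zero loci of the expected codimension in projective bundles. Therefore, with $\ell=c_1(\cL)$, the classes $(p_-,x)_*\ell^t$ and $(p_+,x)_*\ell^t$ are polynomials in the Chern characters of $\cI_r$ and of $\cI_{r+1}$, respectively.

\begin{lemma}\label{lem:EGL}
The following maps preserve tautological classes:
\begin{enumerate}
\item[(i)] the operators $e_t:\gamma\mapsto(p_+,x)_*(\ell^t\cdot p_-^*\gamma)$, from $\cA^{[r]}\times\cA^k$ to $\cA^{[r+1]}\times\cA^{k+1}$;
\item[(ii)] the push-forward along $\cA^{[r]}\times\cA^k\to\cA^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to treat monomials $\gamma$. By \eqref{eq:diag} and \eqref{eq:ses}, $p_-^*\gamma$ is a polynomial in $\ell$ whose coefficients are combinations of monomials pulled back by $(p_+,x)$. The projection formula gives (i).

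In the same way, $\gamma\mapsto(p_-,x)_*p_+^*\gamma$ preserves tautological classes. The map $p_+$ is generically finite of degree $r+1$, so (ii) follows by induction on $r$.
\end{proof}

\subsection{The incidence correspondences}
Let $J_k$ be the locus of triples $(\xi,x,\xi')\in\cA^{[r]}\times\cA\times\cA^{[r+k]}$ such that $\xi\subset\xi'$ and $I_\xi/I_{\xi'}$ is supported at $x$. The punctual Hilbert scheme of length $n$ is irreducible of dimension $n-1$ \cite{Br}. So, in each fibre over $B$, the part of $J_k$ where $x\notin\xi$ is irreducible of dimension $2r+k+1$. The part where $\xi$ has length $n>0$ at $x$ has dimension at most
\[
2(r-n)+2+(n-1)+(n+k-1)=2r+k.
\]
Thus $J_k$ has a unique component $Q_k$ of maximal dimension, the Nakajima correspondence. We view it as an operator in the same way as $e_t$. In particular $Q_1=e_0$.

\begin{lemma}[Lehn's formula over $B$]\label{lem:Lehn}
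Denote by $x$ the factor $\cA$ created by $Q_k$, and by $y$ the one created by $e_1$. Then
\[
e_1\circ Q_k-Q_k\circ e_1=\pm k\,\Delta_{xy}\cdot Q_{k+1}.
\]
\end{lemma}

\begin{proof}
Both compositions have refined representatives, of dimension $2r+k+2$, on the locus $J$ of nested pairs $\xi\subset\xi''$ whose cycles differ by $k[x]+[y]$. Let $J^\circ\subset J$ be the open set $x\neq y$. Over $J^\circ$, the intermediate subscheme is determined by $\xi$ and $\xi''$, for either order of composition.

By the dimension count above, $J^\circ$ has a unique component of maximal dimension $2r+k+3$. At its generic point $x$ and $y$ lie outside $\xi$, and both intersections are transversal. So both $Q_1\circ Q_k$ and $Q_k\circ Q_1$ restrict on $J^\circ$ to the class of this component. In both orders, $\cL$ is the pull-back of the same line bundle on $J^\circ$, namely the summand of $I_\xi/I_{\xi''}$ supported at $y$.

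The commutator therefore vanishes on $J^\circ$. By localization it comes from $J\setminus J^\circ=J_{k+1}$, which has dimension $2r+k+2$. So it is a rational multiple of $Q_{k+1}$. The multiple can be read off in the cohomology of a fibre, where it is $\pm k$ by \cite[Theorem 3.10]{Le}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hom} in Case (A)]
Push the formula of Lemma \ref{lem:Lehn} forward along the factor $y$. By Lemma \ref{lem:EGL}(i) and induction on $k$, every $Q_k$ preserves tautological classes.

Let $g$ have cycles of lengths $k_1,\dots,k_l$. Then $U^g=Q_{k_1}\cdots Q_{k_l}(1)$. Indeed, the right side is supported on $U^g$ and has the same dimension, and the intersections are transversal where the $l$ points are distinct. So $U^g$ is tautological.

The cycle $W$ is the push-forward, along $\cA^{[N]}$, of the product of the pull-backs of $U^{g_1}$, $U^{g_2}$ and $U^{g_3}$. By Lemma \ref{lem:EGL}(ii) it is a combination of partial diagonals, hence homogeneous.
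\end{proof}

\section{Case (B): Generalized Kummer varieties}\label{sec:B}

\begin{proof}[Proof of Proposition \ref{prop:hom} in Case (B)]
We use subscripts $A$ and $B$ to distinguish the cycles of the two cases. Put
\[
G=\prod_{i=1}^3(\cA^N)^{g_i},\qquad F=(\cA^N)^{g_1}\times_\cA(\cA^N)^{g_2}\times_\cA(\cA^N)^{g_3},
\]
where the fibre product is taken over the three summation maps $s_1,s_2,s_3$. So $F$ is the kernel of $(s_1-s_2,s_1-s_3):G\to\cA^2$. The image of the corresponding matrix contains $N\Z^2$, so $F$ is admissible. We have inclusions
\[
M^{g_1}\times M^{g_2}\times M^{g_3}\xrightarrow{\ \iota\ }F\xrightarrow{\ \kappa\ }G,
\]
where $\iota$ is the fibre of $F\to\cA$ over the zero section.

The summation map $\cA^{[N]}\to\cA$ is smooth, and each $U_A^g$ is a relative correspondence over $\cA$. Applying these correspondences to the small diagonal over $\cA$ gives a cycle $W'$ on $F$. It satisfies
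\begin{equation}\label{eq:W}
\kappa_*W'=W_A,\qquad\iota^*W'=W_B.
\end{equation}
The first equality holds because the three loci in $\cA^{[N]}\times G$ where the sum of the subscheme equals $s_i$ meet transversally. The second is base change. Indeed, after pull-back by the \'etale map $[N]:\cA\to\cA$, translations identify $\cA^{[N]}$ with $K_{N-1}(\cA)\times\cA$, and $U^g_A$ with $U^g_B\times\cA$.

The scheme $F$ can be disconnected, so $\kappa_*$ need not be injective. However, $W'$ is supported on the triples of points having the same image in $\cA^N/\gS_N$. This locus is a union of partial diagonals of $G$. Each of them is an abelian subscheme, so it lies in the identity component $F_0$ of $F$. By \S\ref{ss:hom} there is a homomorphism $\rho:G\to F_0\subset F$ which is the identity on $F_0$. By \eqref{eq:W},
\[
W'=\rho_*W_A,\qquad\text{and so}\qquad W_B=\iota^*\rho_*W_A.
\]
Since $W_A$ is homogeneous, so is $W_B$.
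\end{proof}

\section{Step (iii) -- The Hodge class as an obstruction}\label{sec:obstr}

\subsection{Contracted projective bundles}
In this section $\pi:\cX\to B$ is any family equipped with a line bundle $L$ on $B$ and a map $\sigma:\pi^*L\to\Omega^2_{\cX/B}$ which is symplectic on every fibre. We put $\lambda=c_1(L)$. For hyperk\"ahler fibres, $L=\pi_*\Omega^2_{\cX/B}$. In Cases (A) and (B), $L=\det\mathbf E$.

\begin{defi}\label{def:contract}
The family \emph{contracts a $\PP^j$-bundle} if there are a birational $B$-morphism $f:\cX\to\cY$, with $\cY$ projective over $B$, and an irreducible closed subvariety $\cP\subset\cX$ of codimension $j$, such that:
\begin{itemize}
\item all fibres of $\cZ=f(\cP)$ over $B$ have dimension $d-2j$;
\item there is an open set $\cZ^\circ\subset\cZ$, smooth over $B$ and with complement of codimension at least $2$, over which $\cP\to\cZ$ restricts to a smooth morphism $p:\cP^\circ\to\cZ^\circ$ with fibres $\PP^j$.
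\end{itemize}
\end{defi}

Fix such a contraction, and let $P$ be the class of $\cP$.

\begin{lemma}\label{lem:normal}
The normal bundle $\mathcal N$ of $\cP^\circ$ in $\cX$ is $\Omega_p\otimes L^{-1}$.
\end{lemma}

\begin{proof}
Contraction with $\sigma$ embeds $T_p\otimes L$ as a subbundle of $\Omega_{\cX/B}|_{\cP^\circ}$. Its image in $\Omega_{\cP^\circ/B}$ is zero, because $T_{\PP^j}$ has no non-zero map to $\cO_{\PP^j}$ or to $\Omega_{\PP^j}$. So $T_p\otimes L$ is a subbundle of $\mathcal N^\vee$, and both have rank $j$.
\end{proof}

The next formula involves no splitting, and holds for both $A^*=\CH^*$ and $A^*=H^{2*}$. In the first case, $A^1(\cY)$ means $\Pic(\cY)_\Q$.

\begin{lemma}\label{lem:formula}
Let $H\in f^*A^1(\cY)$, and let $e$ be the degree of $H^{d-2j}$ on a general fibre of $\cZ$. Let $D\in A^1(\cX)$ have degree $n\ne0$ on a line in a fibre of $p$. Then, in $A^1(B)$,
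\[
(-1)^j\,\pi_*(H^{d-2j}DP^2)-n^{-j}\,\pi_*(H^{d-2j}D^{j+1}P)=\binom{j+1}2\,n\,e\,\lambda.
\]
\end{lemma}

\begin{proof}
Put $\zeta=c_1(T_p)/(j+1)$. Then $p_*\zeta^j=1$ and $p_*\zeta^{j+1}=0$. Moreover $c(T_p)\equiv(1+\zeta)^{j+1}$ modulo the ideal generated by $A^{\geq2}(\cZ^\circ)$. For the projectivization of a vector bundle these facts follow from the Euler sequence. The general case follows after base change by $p$ itself, which is injective on $A^*$.

Write $D|_{\cP^\circ}=n\zeta+p^*z$. By Lemma \ref{lem:normal}, modulo the same ideal,
\[
(-1)^jP|_{\cP^\circ}=c_j(T_p\otimes L)\equiv(j+1)\zeta^j+\binom{j+1}2\zeta^{j-1}\lambda.
\]
Hence
\[
p_*(D^{j+1})=(j+1)n^jz,\qquad(-1)^jp_*(DP)=(j+1)z+\binom{j+1}2n\lambda.
\]
Eliminating $z$ gives, on $\cZ^\circ$,
\[
f_*\Bigl(\bigl((-1)^jDP-n^{-j}D^{j+1}\bigr)\cap[\cP]\Bigr)=\binom{j+1}2n\,\lambda\cap[\cZ].
\]
This is an identity of codimension one, in Chow groups or in Borel--Moore homology. As $\cZ\setminus\cZ^\circ$ has codimension at least $2$, it holds on $\cZ$. Multiply by $H^{d-2j}$ and push forward to $B$.
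\end{proof}

We now show that a splitting forces the left side of this formula to vanish.

\subsection{Divisorial contractions}

\begin{prop}\label{prop:div}
Let $j=1$. Assume that every class of $A^1(\cX)$ which is homologically trivial on the fibres lies in $f^*A^1(\cY)$. If the family has a multiplicative relative Chow--K\"unneth decomposition (resp.\ a multiplicative decomposition), then $\lambda=0$ in $\CH^1(B)$ (resp.\ in $H^2(B,\Q)$).
\end{prop}

\begin{proof}
We use Lemma \ref{lem:weights} throughout. Let $H$ be the weight $2$ part of the pull-back of a relatively ample class on $\cY$. By hypothesis, $H$ still lies in $f^*A^1(\cY)$. Its class on each fibre of $\pi$ is unchanged, so $\deg H^d>0$ and $e=-\frac12\deg(H^{d-2}P^2)>0$.

Write $P=P_2+P_1+P_0$ according to weights. Then $P_1\in f^*A^1(\cY)$ and $P_0\in A^1(B)$. Since $f_*P=0$, the projection formula gives
\[
0=\pi_*(H^dP)=\deg(H^d)\,P_0,
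\]
so $P_0=0$. In the same way,
\[
0=\pi_*(H^{d-2}P_1^2P)=\pi_*(H^{d-2}P_1^2P_2).
\]
The part of weight $2d$ of $H^{d-2}P^3$ is $3H^{d-2}P_1^2P_2$. Therefore $\pi_*(H^{d-2}P^3)=0$.

On the other hand, Lemma \ref{lem:formula} with $D=P$ and $n=-2$ reads
\[
\pi_*(H^{d-2}P^3)=4e\lambda.
\]
Hence $\lambda=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Take for $f$ the Hilbert--Chow morphism, and for $\cP$ a component of its exceptional divisor. Let $\cZ^\circ$ be the locus of cycles of type $(2,1,\dots,1)$ in $\cZ$. Then Definition \ref{def:contract} is satisfied with $j=1$. It remains to check the hypothesis of Proposition \ref{prop:div}.

In Case (B) the fibres have $b_1=0$, so a class which is homologically trivial on them comes from $B$.

In Case (A) the exceptional divisor is irreducible, and $\cX\setminus\cP=\cY\setminus\cZ$. The variety $\cY$ has quotient singularities and $\cZ$ has codimension $2$, so $A^1(\cY)\to A^1(\cY\setminus\cZ)$ is onto. Thus $A^1(\cX)=f^*A^1(\cY)+\Q P$. A class which is homologically trivial on the fibres has degree $0$ on a contracted line, so its coefficient on $P$ is zero.

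Proposition \ref{prop:div} now gives both ``only if'' statements.
\end{proof}

\subsection{Contractions of arbitrary codimension}

\begin{proof}[Proof of Theorem \ref{thm:obstr}]
Part (ii) follows from Proposition \ref{prop:div}, as $b_1=0$.

For (i), let $H$ be the pull-back of a relatively ample class on $\cY$, and let $D$ be relatively ample on $\cX$. After subtracting classes from $B$, both have weight $2$, by Lemma \ref{lem:weights}(iii). We claim that $P$ has pure weight $2j$.

Let $u:\cZ\to B$ be the projection. Pulling back to a resolution of $\cP$ and pushing forward to $\cX$ defines a morphism
\[
Ru_*\Q\to R\pi_*\Q[2j].
\]
Its image in cohomology contains all the classes $H^kP$. Its source lies in degrees at most $2d-4j$, so its component in $R^i\pi_*\Q[2j-i]$ vanishes for $i>2d-2j$. Thus $H^kP$ has no component of weight greater than $2d-2j$.

Let $P_{2j-s}\in H^s(B,R^{2j-s}\pi_*\Q)$ be a component of $P$ with $s>0$. The class $H^{d-2j+s}P_{2j-s}$ is the component of weight $2d-2j+s$ of $H^{d-2j+s}P$, so it is zero.

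Since $\deg H^d>0$, the Beauville--Bogomolov square of $H$ is non-zero by the Fujiki relation. Every such class on a hyperk\"ahler manifold has the hard Lefschetz property \cite{Ve,LL}. So
\[
H^{d-2j+s}:R^{2j-s}\pi_*\Q\longrightarrow R^{2d-2j+s}\pi_*\Q
\]
is an isomorphism, and $P_{2j-s}=0$. This proves the claim.

Now $H^{d-2j}DP^2$ and $H^{d-2j}D^{j+1}P$ have weight $2d+2$, so both are zero. As $n>0$ and $e>0$, Lemma \ref{lem:formula} gives $\lambda=0$.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Corollary \ref{cor:pos}]
The line bundle $\det\mathbf E$ is Zariski locally trivial. For the Jacobian of a smooth family of genus $2$ curves, its tenth power is trivial \cite{Mu}. Both statements follow from \eqref{eq:defect}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:neg}]
In Cases (A) and (B), $\lambda$ is the pull-back of an ample class on a coarse moduli space of polarized abelian surfaces. For projective $B$, it therefore vanishes in $H^2(B,\Q)$ exactly when the moduli map is constant. Apply Theorem \ref{thm:main}(ii).

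For a hyperk\"ahler family, Theorem \ref{thm:obstr}(i) shows that $\lambda$ has degree zero on every curve in $B$. The Hodge line bundle has positive curvature on the polarized period domain. So the period map is constant, and the family is isotrivial by the local Torelli theorem.

For Hilbert schemes of K3 surfaces, the Hilbert--Chow morphism contracts a $\PP^1$-bundle, as in Case (A).
\end{proof}

\end{document}
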